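# A short proof of the classification of cubic symmetric graphs with odd automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutnar and Marušič determined, for each of the 17 types of cubic symmetric graph, when some automorphism is an odd permutation of the vertices. We prove the classification by a few parity counts, starting from the classical list of vertex stabilizers. We also correct one entry: for type $\{4^2\}$ a bipartiteness condition must be added, and there are infinitely many counterexamples without it.

## 1. Introduction

Throughout, $X$ is a finite, simple, connected, cubic, arc-transitive graph with $2n$ vertices, and $G=\operatorname{Aut}X$. An automorphism is *odd* or *even* according to its sign on the vertex set.

An *$r$-arc* is a walk $(x_0,\dots,x_r)$ with $x_{i-1}\ne x_{i+1}$ for $0<i<r$. An automorphism *reverses* it if it sends each $x_i$ to $x_{r-i}$. A subgroup of $G$ is *$r$-regular* if it acts regularly on the $r$-arcs. We use the following classical result.

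**Stabilizer theorem** (Tutte [9], Djoković–Miller [5]). *Every arc-transitive subgroup $H\le G$ is $r$-regular for some $r\le5$. For $r=1,\dots,5$, the vertex stabilizer $H_v$ has order $3\cdot2^{r-1}$ and is isomorphic, respectively, to*
$$C_3,\qquad S_3,\qquad S_3\times C_2,\qquad S_4,\qquad S_4\times C_2 .$$

We let $s$ be the integer for which $G$ is $s$-regular.

If $r$ is odd, an $r$-regular group contains an involution reversing an edge, namely the element that reverses a given $r$-arc. Such a group has *label* $r$. If $r$ is even, its label is $r^1$ if it contains an edge-reversing involution, and $r^2$ otherwise. The *type* of $X$ is the set of labels of the arc-transitive subgroups of $G$. Conder and Nedela [3] showed that the possible types are the 17 in the table below.

Let $2^k$ be the largest power of $2$ dividing $2n$, and consider the condition

> **(C)** $k\ge2$, and $X$ has an automorphism all of whose cycles have length $2^k$.

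In the language of [7], this says that $n=2^{k-1}(2t+1)$ with $k\ge2$, and that $X$ is a $(2t+1)$-Cayley graph on a cyclic group of order $2^k$.

**Theorem A** (Kutnar–Marušič [7], with the last row corrected).

| Type of $X$ | $X$ has an odd automorphism if and only if |
|---|---|
| $\{1\}$, $\{1,4^1\}$ | $n$ is odd |
| $\{1,2^1\}$ | $n$ is odd or (C) holds |
| $\{1,2^1,2^2,3\}$, $\{2^1,2^2,3\}$, $\{2^1,3\}$, $\{2^2,3\}$ | $n$ is odd |
| $\{1,4^1,4^2,5\}$, $\{4^1,4^2,5\}$ | $n$ is odd |
| $\{2^2\}$, $\{4^1,5\}$, $\{4^2,5\}$ | never |
| $\{2^1\}$, $\{3\}$, $\{4^1\}$, $\{5\}$ | $n$ is odd and $X$ is bipartite |
| $\{4^2\}$ | $n$ is odd and $X$ is bipartite |

### Previous work

The only earlier proof I know is that of [7]. It first classifies the components of fixed subgraphs, called *rigid cells*, in six propositions. Eight further propositions then treat the types. Besides the stabilizer theorem, that proof uses:

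- presentations of the seven Djoković–Miller amalgams;
- a girth bound from the classification of cubic symmetric graphs of small girth [2];
- a theorem on $2$-groups with a small involution centralizer [6];
- the subgroups of order $16$ in the edge stabilizer for $s=5$.

### What is new

**A simpler proof.** We need neither the classification of rigid cells nor any of the four ingredients above, and we assume no result of [7]. We prove the following three-case statement and read off the table from it.

**Theorem B.** *$X$ has an odd automorphism if and only if at least one of the following holds:*

- **(a)** *$n$ is odd, $X$ is bipartite, and $X$ is not of type $\{2^2\}$;*
- **(b)** *$n$ is odd, $s=3$, and $G$ has a $2$-regular subgroup;*
- **(c)** *$X$ is of type $\{1,2^1\}$ and satisfies* (C).

Three ideas are retained from [7]: the dichotomy of Lemma 1, the use of a handshake count, and the fixed subgraph in Lemma 4. The new steps are to compute the sign of an automorphism from its square (Lemma 2), to let a centralizer act freely on reversed arcs (Lemma 3), and to construct the automorphism in (C) directly (Lemma 5).

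**A correction.** Sixteen entries of Theorem A are exactly those of [7, Theorem 1.3]. For type $\{4^2\}$, the condition printed there is just "$n$ is odd". Its proof reduces to bipartite graphs, which is legitimate only for the "only if" direction. Section 4 shows that the printed "if" direction is false, so Theorem A is the full correct statement. All references to [7] are to the arXiv text; I have not compared the journal version.

## 2. Proof of Theorem B

If $X$ is bipartite, let $G^+$ be the subgroup of index $2$ that preserves each side.

**Lemma 1.** *If $H$ has index $2$ in $G$, then either $X$ is bipartite and $H=G^+$, or $s\ge2$ and $H$ is $(s-1)$-regular.*

*Proof.* Suppose $H$ is not vertex-transitive. Then it has two vertex orbits, which $G$ permutes. Some edge joins them, and hence every edge does. So they form a bipartition and $H=G^+$.

Suppose $H$ is vertex-transitive. It contains all squares in $G$, so $H_v$ is transitive on the three neighbours of $v$. Thus $H$ is arc-transitive, and its order shows that it is $(s-1)$-regular. ∎

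**Lemma 2.** *Let $X$ be bipartite. Some automorphism $a$ exchanging the sides has sign $+1$ if $X$ is of type $\{2^2\}$, and sign $(-1)^n$ otherwise.*

*Proof.* Let $A$ be one side. If $a$ exchanges the sides, then $a$ has as many cycles on the $2n$ vertices as $a^2$ has on the $n$ vertices of $A$. Therefore
$$\operatorname{sgn}(a)=(-1)^n\operatorname{sgn}(a^2|_A).\tag{1}$$
If $G$ has an edge-reversing involution, take it as $a$. Otherwise $G$ has label $4^2$ or $2^2$.

For label $4^2$, let $a$ reverse a $3$-arc $(x,u,v,y)$. Then $a^2$ fixes $v$ and two of its neighbours, hence all three. So $a^2$ lies in the kernel of the surjection $G_v\cong S_4\to S_3$ given by the action on these neighbours. This kernel lies in the commutator subgroup of $G_v$, and $G_v$ preserves $A$. Hence $a^2|_A$ is even, and (1) gives the result.

For label $2^2$, that is, type $\{2^2\}$, let $a$ reverse an edge. Then $a^2$ is the nonidentity element of an arc stabilizer of order $2$. This involution fixes no $2$-arc, so each of its fixed vertices has exactly one fixed neighbour. If it fixes $f$ vertices of $A$, it therefore fixes exactly $f$ of the $3n$ edges. Being a square, it is an even permutation of the edges, so $(3n-f)/2$ is even. By (1),
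$$\operatorname{sgn}(a)=(-1)^{\,n+(n-f)/2}=(-1)^{(3n-f)/2}=1.\qquad∎$$

**Lemma 3.** *If $s=5$, the central involution $z$ of $G_v\cong S_4\times C_2$ is even.*

*Proof.* Suppose that $z$ moves $2m$ vertices and reverses $e$ edges. Let $\ell$ be the number of fixed vertices at which $z$ swaps two neighbours. The moved vertices span $3m-\ell$ edges. The involution $z$ preserves $e$ of these edges and pairs off the rest, so
$$m\equiv e+\ell\pmod2.$$

Now $z$ reverses exactly $2e$ of the $1$-arcs and $2\ell$ of the $2$-arcs. Each reversed $r$-arc is the middle part of exactly two reversed $(r+2)$-arcs: choose a continuation $y$ at one end, and put $z(y)$ at the other. So $z$ reverses exactly $8e$ of the $5$-arcs and $8\ell$ of the $6$-arcs.

The group $G_v$ centralizes $z$, so it acts on each of these two sets. It acts freely because $s=5$. Thus $48$ divides both $8e$ and $8\ell$. Hence $e$ and $\ell$ are even, and so is $m$. ∎

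**Lemma 4.** *If $s=3$ and $K\le G$ is $2$-regular, then some element of $G\setminus K$ has sign $(-1)^n$.*

*Proof.* The subgroup fixing a vertex $u$ and all its neighbours has order $2$. Let $z_u$ be its generator. It fixes a $2$-arc, so $z_u\notin K$. If $u$ and $w$ are adjacent, then $z_u\ne z_w$, since otherwise this involution would fix a $3$-arc. The stabilizer of the arc $(u,w)$ has order $4$, so $z_u$ and $z_w$ are its only elements outside $K$.

Put $z=z_v$ for some vertex $v$. Whenever $z$ fixes adjacent vertices $u$ and $w$, it equals exactly one of $z_u$ and $z_w$. So in the subgraph induced on the fixed vertices of $z$, where all degrees are $1$ or $3$, every edge has exactly one end of degree $3$. All components of this subgraph are therefore copies of $K_{1,3}$. If there are $c$ components, then $z$ is a product of $n-2c$ transpositions. ∎

**Lemma 5.** *If $s=2$ and the group $E$ of even automorphisms is $1$-regular, then* (C) *holds.*

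*Proof.* Let $P$ be a Sylow $2$-subgroup of $G$, and let $Q=P\cap E$. Then $Q$ has order $2^k$ and index $2$ in $P$. It acts freely on the vertices because $|E_v|=3$. An involution in $Q$ is thus an even product of $n$ transpositions, so $k\ge2$.

Suppose some $g\in P\setminus Q$ fixes no vertex. Every proper subgroup of $\langle g\rangle$ lies in $Q$, so $\langle g\rangle$ acts freely. The cycles of $g$ then have a common length, which is a power of $2$. Since $g$ is odd, the number of cycles is odd, and so their length is $2^k$.

Otherwise every element of $P\setminus Q$ lies in a vertex stabilizer $S_3$, and so is an involution. Fix $t\in P\setminus Q$. Since $(tq)^2=1$ for all $q\in Q$, conjugation by $t$ inverts every element of $Q$. In particular $Q$ is abelian. As $t$ is odd and $4\mid 2n$, the number of fixed vertices of $t$ is $2$ modulo $4$. The subgroup $\{q\in Q:q^2=1\}$ centralizes $t$ and acts freely on these vertices, so it has order at most $2$. Hence $Q$ is cyclic, and a generator of $Q$ is as required in (C). ∎

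*Proof of Theorem B.* Condition (a) gives an odd automorphism by Lemma 2, and (b) gives one by Lemma 4. The automorphism in (C) has an odd number of cycles, all of even length, so it is odd.

Conversely, suppose the group $E$ of even automorphisms has index $2$, and apply Lemma 1. If $E=G^+$, then the element $a$ of Lemma 2 is odd, which gives (a). Otherwise $E$ is $(s-1)$-regular.

- If $s=2$, then $X$ has type $\{1,2^1\}$, and Lemma 5 gives (c).
- If $s=3$, then Lemma 4 with $K=E$ shows that $n$ is odd, which gives (b).
- The case $s=4$ is impossible, because $S_4$ has no subgroup $S_3\times C_2$.
- The case $s=5$ is impossible, because Lemma 3 would give a central involution in $E_v\cong S_4$. ∎

## 3. Proof of Theorem A

For type $\{2^2\}$, none of (a)–(c) can hold. For types $\{2^1\}$, $\{3\}$, $\{4^1\}$, $\{4^2\}$ and $\{5\}$, only (a) can hold. For the four types with $s=3$ and a $2$-regular subgroup, Theorem B reduces to "$n$ is odd".

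For types $\{1\}$, $\{1,4^1\}$ and $\{1,2^1\}$, Theorem B shows that the listed conditions are necessary, and we have seen that (C) is sufficient. If $n$ is odd, an involution in a $1$-regular subgroup fixes no vertex and is therefore odd.

There remain the four types with $s=5$ and a $4$-regular subgroup. Only (a) can hold for them. Their entries follow from the fact that *such a graph is bipartite exactly when both labels $4^1$ and $4^2$ occur*. This fact is due to Conder and Nedela [3], and we include a proof.

For distinct subgroups $K,L$ of index $2$, the elements lying in both or in neither form a third subgroup $K*L$ of index $2$. If $K$ and $L$ have labels $4^1$ and $4^2$, then neither contains the involution $z$ of Lemma 3, since $S_4$ has trivial centre. So $K*L$ contains $z$ and is not $4$-regular. By Lemma 1, $X$ is bipartite.

Conversely, let $X$ be bipartite and let $K$ be $4$-regular. Then $L=K*G^+$ is $4$-regular by Lemma 1, and each edge-reversing involution lies in exactly one of $K$ and $L$. These involutions are all conjugate, because each is the unique automorphism reversing some $5$-arc. So one of $K,L$ contains them all and the other contains none. Both labels therefore occur. ∎

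## 4. The correction for type $\{4^2\}$ is necessary

This section is independent of the proofs above. We use the following theorem.

**Covering theorem** (Potočnik–Spiga [8, Theorem 5 and Corollary 7]). *Let $Y$ be a finite, simple, connected, vertex-transitive graph of valency at least $3$. Let $K\le\operatorname{Aut}Y$, and let $p$ be an odd prime. Then $Y$ has a finite connected regular cover whose covering group is a $p$-group, and for which $K$ is the largest subgroup of $\operatorname{Aut}Y$ that lifts.*

**Proposition 6.** *There are infinitely many graphs of type $\{4^2\}$ with $n$ odd and with no odd automorphism.*

*Proof.* The simple group $K=\mathrm{PSL}_3(3)$ has order $2^4\cdot3^3\cdot13$. It has a maximal subgroup $H\cong S_4$ and semidihedral Sylow $2$-subgroups (see [1]). Let $D$ be a dihedral subgroup of order $8$ in $H$. Choose a Sylow $2$-subgroup $S$ of $K$ containing $D$, and an element $a\in S\setminus D$. Then
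$$a^2\in H,\qquad \langle H,a\rangle=K,\qquad H\cap aHa^{-1}=D.$$

Hence the graph $Y$ with vertices $gH$ and edges $\{gH,gaH\}$, for $g\in K$, is connected and cubic, and has $234$ vertices. The group $K$ is $4$-regular on $Y$, with edge stabilizer $S$ and arc stabilizer $D$. All five involutions of $S$ lie in $D$, so no involution of $K$ reverses an edge. The graph $Y$ is Wong's graph F234B, whose full automorphism group is $5$-regular [4, 10].

Apply the covering theorem with a prime $p\notin\{2,3,13\}$. We obtain a cover $X$ with covering group $W$, and a $4$-regular group $\widetilde K\le\operatorname{Aut}X$ with $\widetilde K/W\cong K$. By the stabilizer theorem, $\widetilde K$ has index at most $2$ in $\operatorname{Aut}X$. Its unique Sylow $p$-subgroup $W$ is therefore normal in $\operatorname{Aut}X$. So every automorphism of $X$ is a lift of an automorphism of $Y$, and the choice of cover gives $\operatorname{Aut}X=\widetilde K$.

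An edge-reversing involution of $\widetilde K$ would project to one of $K$. Thus $\widetilde K$ has label $4^2$, and by the list of types $X$ has type $\{4^2\}$. Moreover, $n=117\,|W|$ is odd.

Since $|W|$ is odd and $K$ is nonabelian simple, $\widetilde K$ has no subgroup of index $2$. Hence every automorphism of $X$ is even. Finally, $W\ne1$ because $\operatorname{Aut}Y\ne K$, so different primes $p$ give graphs of different orders. ∎

## References

1. J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, Oxford, 1985.
2. M. Conder and R. Nedela, Symmetric cubic graphs of small girth, *J. Combin. Theory Ser. B* 97 (2007), 757–768.
3. M. Conder and R. Nedela, A refined classification of symmetric cubic graphs, *J. Algebra* 322 (2009), 722–740.
4. M. Conder and P. Dobcsányi, Trivalent symmetric graphs on up to 768 vertices, *J. Combin. Math. Combin. Comput.* 40 (2002), 41–63.
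5. D. Ž. Djoković and G. L. Miller, Regular groups of automorphisms of cubic graphs, *J. Combin. Theory Ser. B* 29 (1980), 195–230.
6. Z. Janko, Finite 2-groups with small centralizer of an involution, *J. Algebra* 241 (2001), 818–826.
7. K. Kutnar and D. Marušič, Odd extensions of transitive groups via symmetric graphs, arXiv:1608.07749 (2016).
8. P. Potočnik and P. Spiga, Lifting a prescribed group of automorphisms of graphs, arXiv:1801.02340; *Proc. Amer. Math. Soc.* 147 (2019). Numbering follows the arXiv version.
9. W. T. Tutte, A family of cubical graphs, *Proc. Cambridge Philos. Soc.* 43 (1947), 459–474; On the symmetry of cubic graphs, *Canad. J. Math.* 11 (1959), 621–624.
10. W. J. Wong, Determination of a class of primitive permutation groups, *Math. Z.* 99 (1967), 235–246.
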